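\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ns}{\lfloor ns\rfloor}
\allowdisplaybreaks

\begin{document}

\title{\bf Change point detection with marked empirical processes under optimal mixing and tail conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sequential marked empirical process of kernel residuals is studied for a strongly mixing time series regression model. Mohr and Neumeyer derived its limit under geometric mixing and under moment and smoothness assumptions that grow with the dimension. We determine the exact conditions on the mixing rate and the tails, both for the limit theorem for the innovations and for the expansion of the residual process. The two conditions differ, and neither involves the dimension. After a simple centering, the regression function need only be measurable and the covariate distribution is arbitrary. A wild bootstrap is proved to be valid, also when the variance changes. The main tool is a new maximal inequality. It also shows that summable strong mixing coefficients suffice for the empirical central limit theorem in $\R^d$.
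\end{abstract}

\section{Introduction}

Let $(X_t,Y_t)$, $t=1,\dots,n$, be a stretch of an $\R^d\times\R$-valued time series, where the covariate $X_t$ may contain lagged responses. Suppose that the conditional mean of $Y_t$, given $X_t$ and the past, is $m_t(X_t)$. The problem is to test
\[H_0:\ m_1=\dots=m_n=m\quad\text{for some unknown function } m.\]

Su and Xiao (2008), among others, based tests on cumulative sums of kernel residuals. Mohr and Neumeyer (2019), referred to as MN below, obtained consistency against general changes by combining such sums with the marked empirical process of Stute (1997). Their main result, Theorem 3.1, has two parts. The first expands the residual process in terms of a process $T_n$ built from the innovations. The second states that $T_n$ has a Gaussian limit. They assume geometric strong mixing and more than $2d+4$ moments. The first part also needs an undersmoothed higher order kernel estimator and more than $5d/2+2$ derivatives of $m$ and of the covariate density.

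The second part rests on the limit theorem of Mohr (2020), which Scholze and Steland (2024) extended to non-stationary arrays. Under polynomial mixing rates these results trade mixing and moments against the size of the function class, here against $d$. Doukhan, Massart and Rio (1995) and Palm and Nagler (2025) require the stronger property of absolute regularity. The martingale arguments of Koul and Stute (1999) and Escanciano (2007) avoid mixing, but they restrict the conditional behaviour of the increments given the past. Under strong mixing alone, the best condition we know of for the unmarked empirical process is $\alpha(k)=O(k^{-a})$ with $a>1$. It is due to Rio (2000), and to B\"ucher (2015) in the sequential case.

We find the optimal mixing and tail conditions for both parts of the theorem of MN. Let $\alpha$ bound the mixing coefficients and let $Q$ be a square integrable bound for the tail quantile function. Then $T_n$ converges in all models obeying these bounds if and only if $u\,\alpha^{-1}(u)Q^2(u)\to0$ as $u\to0$. The expansion of the centered residual process holds in all such models if and only if $\int_0^1\alpha^{-1}Q^2<\infty$. No smoothness is involved. For the uncentered process of MN we identify the only obstruction, a deterministic bias, which is negligible as soon as the smoothness exceeds $d$. As a by-product, the condition of Rio and B\"ucher is improved to $\sum_k\alpha(k)<\infty$.

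Section 2 introduces the model and the assumptions. Section 3 contains the limit theorems and their converses, and Section 4 treats the bootstrap. Section 5 lists what remains open. All proofs are in the appendix.

\section{The model and test statistic}

Under $H_0$ we have $Y_t=m(X_t)+U_t$ with a measurable function $m$ and
\begin{equation}\label{mds}
E[U_t\mid U_{j-1},X_j:\ j\le t]=0 .
\end{equation}
Write $\mu$ for the law of $X_t$, and $I_z(x)=I\{x\le z\}$ with the componentwise order. For a kernel $K$ and a bandwidth $h_n$ put $K_n(x,y)=K((x-y)/h_n)$ and
\[\hat m_n(x)=\frac{\sum_{t=1}^nK_n(x,X_t)Y_t}{nb_n+\sum_{t=1}^nK_n(x,X_t)},\]
with value $0$ if the denominator vanishes. The ridge parameter $b_n\ge0$ is optional, and $b_n=0$ gives the Nadaraya--Watson estimator used by MN. Let $\om_n$ be the indicator of a Borel set $J_n\subset\R^d$. The process of MN and its centered version are
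\[\hat T_n(s,z)=\frac1{\sqrt n}\sum_{t=1}^{\ns}(Y_t-\hat m_n(X_t))\om_n(X_t)I_z(X_t),\qquad
\hat T_n^0(s,z)=\hat T_n(s,z)-\frac{\ns}{n}\hat T_n(1,z).\]
The centering is the usual one for CUSUM statistics; Burke and Bewa (2013) apply it to the raw responses.

Fix a non-increasing sequence $\alpha(k)\to0$ with $\alpha(0)=1$, and let $\alpha^{-1}(u)=\#\{k\ge0:\alpha(k)>u\}$. Fix also a non-increasing, square integrable function $Q:(0,1)\to[0,\infty)$ that is not identically zero. For a random variable $W$ let $Q_W(u)=\inf\{x\geq 0:P(|W|>x)\le u\}$. The two conditions of interest are
\begin{align}
&\lim_{u\to0}u\,\alpha^{-1}(u)Q^2(u)=0,\label{weak}\\
&\int_0^1\alpha^{-1}(u)Q^2(u)\,du<\infty.\label{strong}
\end{align}
By monotonicity, \eqref{strong} implies \eqref{weak}. Condition \eqref{strong} goes back to Doukhan, Massart and Rio (1994). A relative of \eqref{weak} appears in Merlev\`ede and Peligrad (2000). We use the following assumptions.

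\begin{enumerate}
\item[\bf(G)] The sequence $(X_t,Y_t)_{t\in\Z}$ is strictly stationary and satisfies \eqref{mds}. Moreover, $|P(A\cap B)-P(A)P(B)|\le\alpha(k)$ for events $A$ and $B$ determined by the observations up to time $t$ and from time $t+k$ on, respectively.
\item[\bf(U)] $Q_{U_1}\le Q$, and \eqref{weak} holds.
\item[\bf(Y)] $Q_{Y_1}\le Q$, and \eqref{strong} holds.
\item[\bf(K)] $K$ is continuous, vanishes outside $[-1,1]^d$ and has integral one. Its Fourier coefficients on $[-2,2]^d$ satisfy $\sum_{\xi\in\Z^d}|\hat K_\xi|^{2/3}<\infty$.
\item[\bf(J)] $h_n\to0$, $b_n=o(h_n^d)$ and $\mu(J_n)\to1$. There are $a_n>0$ and $\gamma\in(0,1]$ such that $k_n(x)=b_n+EK_n(x,X_1)$ satisfies, for all $x\in J_n$,
\[k_n(x)\ge\max\big\{a_n,\ \gamma E|K_n(x,X_1)|,\ \gamma P(\|X_1-x\|_\infty\le\gamma h_n)\big\}.\]
\item[\bf(B)] With $\tilde m_n(x)=E[K_n(x,X_1)Y_1]/k_n(x)$ and $M_n=1+\sup_{J_n}|\tilde m_n|$, we have $M_n/(\sqrt n\,a_n)\to0$.
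\end{enumerate}

\begin{Remark}\label{rem1}
(a) For bounded variables, \eqref{weak} means $k\alpha(k)\to0$ and \eqref{strong} means $\sum_k\alpha(k)<\infty$. With $p>2$ moments, both hold if $\alpha(k)=O(k^{-a})$ for some $a>p/(p-2)$. Under geometric mixing, $E[Y_1^2\log(1+|Y_1|)]<\infty$ is enough.

(b) Assumption (K) covers kernels of any order with $d+1$ continuous derivatives, as well as product Epanechnikov kernels.

(c) Assumptions (J) and (B) place no restriction on the model. Take $K\ge0$ with $K(0)>0$, $J_n=\R^d$, and $a_n=b_n=o(h_n^d)$ with $nb_n^3\to\infty$, for instance $h_n=n^{-1/(4d)}$ and $b_n=n^{-0.3}$. Then (J) holds for every $\mu$. The Cauchy--Schwarz inequality gives $M_n=O(b_n^{-1/2})$, so (B) holds whenever $EY_1^2<\infty$. If $m$ is bounded, $nb_n^2\to\infty$ suffices.
\end{Remark}

\section{Asymptotic results}

Define
\[T_n(s,z)=\frac1{\sqrt n}\sum_{t=1}^{\ns}U_tI_z(X_t),\qquad B_n(z)=\sqrt n\int(m-\tilde m_n)\om_nI_z\,d\mu,\]
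and $\nu_n(s,g)=n^{-1/2}\sum_{t\le ns}(g(X_t)-\int g\,d\mu)$. Under $H_0$ we have the identity
\begin{equation}\label{dec}
\begin{split}
\hat T_n(s,z)={}&\frac1{\sqrt n}\sum_{t=1}^{\ns}U_t\om_n(X_t)I_z(X_t)-\nu_n\big(s,(\hat m_n-m)\om_nI_z\big)\\
&-\frac{\ns}{\sqrt n}\int(\hat m_n-m)\om_nI_z\,d\mu .
\end{split}
\end{equation}
The last term carries the bias of $\hat m_n$, and the centering removes it exactly. The second term turns out to be negligible without any smoothness. It is not a martingale, which is why part (i) below needs a stronger condition than part (ii).

\begin{Theorem}\label{main}
{\bf(i)} Assume $H_0$, (G), (Y), (K), (J) and (B). Then, uniformly in $s\in[0,1]$ and $z\in\R^d$,
\begin{equation}\label{exp0}
\hat T_n^0(s,z)=T_n(s,z)-sT_n(1,z)+o_P(1).
\end{equation}
If $\mu$ has a Lebesgue density, then also, uniformly,
\begin{equation}\label{exp1}
\hat T_n(s,z)=T_n(s,z)-sT_n(1,z)+sB_n(z)+o_P(1).
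\end{equation}

{\bf(ii)} Assume $H_0$, (G) and either (U) or (Y). Then $T_n$ converges weakly in $\ell^\infty([0,1]\times\R^d)$ to a tight centered Gaussian process $G$ with covariance $(s_1\wedge s_2)\Sigma(z_1\wedge z_2)$, where $\Sigma(z)=E[U_1^2I_z(X_1)]$.
\end{Theorem}

The continuous mapping theorem gives the null distribution.

\begin{Corollary}\label{cor}
Under the assumptions of Theorem \ref{main}(i), $\hat T_n^0$ converges weakly to $G_0(s,z)=G(s,z)-sG(1,z)$. If $\mu$ has a density, the expansion of MN, that is, \eqref{exp1} without $B_n$, holds if and only if $\sup_z|B_n(z)|\to0$.
\end{Corollary}

The limit $G_0$ is the one found by MN. Their Kolmogorov--Smirnov and Cram\'er--von Mises statistics therefore keep their limit distributions when computed from $\hat T_n^0$.

\begin{Remark}\label{rem2}
Consider the statistic of MN itself, with $b_n=0$ and $J_n=[-c_n,c_n]^d$, $c_n\to\infty$. Let $f$ be the density of $\mu$. Suppose that $c_n$, $1/\inf_{J_n}f$ and the H\"older norms of order $\beta$ of $f$ and $m$ on $[-c_n-1,c_n+1]^d$ are all $n^{o(1)}$. Let $K$ have order at least $\beta$ and let $h_n=n^{-\theta}$. Then $k_n/(h_n^df)\to1$ uniformly on $J_n$, so (J) and (B) hold for $0<\theta<1/(2d)$. Taylor expansion gives $\sup|B_n|\le n^{1/2+o(1)}h_n^\beta$. Hence the expansion of MN holds for $1/(2\beta)<\theta<1/(2d)$, and $\beta>d$ suffices.

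In comparison, MN use $l+1+r$ derivatives, and their bandwidth conditions force $l\ge d$ and $2r>d+2l+2$. For $d=1$ they need five derivatives, whereas any $\beta>1$ is enough here.
\end{Remark}

Neither \eqref{weak} nor \eqref{strong} can be relaxed.

\begin{Theorem}\label{sharp}
Let $d$, $\alpha$ and $Q$ be given.

{\bf(i)} Suppose that \eqref{strong} fails. Let $K\ge0$ satisfy (K) and $K(0)>0$, let $J_n=\R^d$, and let $h_n\to0$ and $b_n\ge0$ be arbitrary. Then there is a model satisfying $H_0$, (G) and $Q_{Y_1}\le Q$ in which $T_n\equiv0$, but $\sup|\hat T_n^0|$ is not bounded in probability.

{\bf(ii)} Suppose that \eqref{weak} fails. Then there is a model satisfying $H_0$, (G) and $Q_{U_1}\le Q$, with $m=0$ and a bounded covariate density, in which $T_n$ does not converge weakly to $G$.
\end{Theorem}

Thus bounded martingale differences with $\alpha(k)=O(1/k)$ are not enough for part (ii) of Theorem \ref{main}, although $\alpha(k)=o(1/k)$ is.

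Our tightness proof does not use the martingale property, and so it also yields the following result.

\begin{Theorem}\label{eclt}
Let $(X_t,Y_t)_{t\in\Z}$ be any strictly stationary sequence in $\R^d\times\R$ whose strong mixing coefficients are bounded by $\alpha$, and assume (Y). Then
\[\frac1{\sqrt n}\sum_{t=1}^{\ns}\big(Y_tI_z(X_t)-E[Y_tI_z(X_t)]\big)\]
converges weakly in $\ell^\infty([0,1]\times\R^d)$ to a tight centered Gaussian process with covariance $(s_1\wedge s_2)\sum_{t\in\Z}\Cov(Y_0I_{z_1}(X_0),Y_tI_{z_2}(X_t))$. In particular, taking $Y_t=1$, the sequential empirical process of $(X_t)$ converges whenever $\sum_k\alpha(k)<\infty$.
\end{Theorem}

\section{The bootstrap and changing variances}

Let $\eta_1,\eta_2,\dots$ be independent standard normal variables, independent of the data. With $\hat U_t=(Y_t-\hat m_n(X_t))\om_n(X_t)$, put
\[\hat T_n^*(s,z)=\frac1{\sqrt n}\sum_{t=1}^n\Big(I\{t\le ns\}-\frac{\ns}n\Big)\eta_t\hat U_tI_z(X_t).\]
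In contrast to the wild bootstrap that MN motivate heuristically, the regression function is not re-estimated. We now allow a triangular array and suppress its index $n$.

\begin{Theorem}\label{boot}
Assume $H_0$, \eqref{mds}, \eqref{strong}, (K), (J) and (B). Suppose that every row has mixing coefficients at most $\alpha$, that $X_t\sim\mu$ and $Q_{Y_t}\le Q$ for all $t$, and that
\[\frac1n\sum_{t\le ns}E[U_t^2I_z(X_t)]\to\Sigma(s,z)\quad\text{for all } s,z.\]
Let $G$ be centered Gaussian with covariance $\Sigma(s_1\wedge s_2,z_1\wedge z_2)$, and let $G_0(s,z)=G(s,z)-sG(1,z)$. Then $\hat T_n^0$ converges weakly to $G_0$. Conditionally on the data, so does $\hat T_n^*$, in probability.
\end{Theorem}

If $\Sigma\not\equiv0$, the test that compares $\sup|\hat T_n^0|$ with the conditional quantile of $\sup|\hat T_n^*|$ therefore has the nominal level asymptotically.

For the alternative, let the data up to and after time $\lfloor ns_0\rfloor$, $0<s_0<1$, come from two stationary sequences satisfying (G) and (Y). Denote their covariate laws by $\mu_1,\mu_2$ and their regression functions by $m_{(1)},m_{(2)}$. Put $\mu=s_0\mu_1+(1-s_0)\mu_2$ and $g=s_0\,d\mu_1/d\mu$.

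\begin{Theorem}\label{cons}
Assume (K), and assume (J) and (B) for the mixture of the two laws of $(X_t,Y_t)$ with weights $s_0$ and $1-s_0$. Then $\sup|\hat T_n^*|=O_P(1)$, and for every $z$,
\[n^{-1/2}\hat T_n^0(s_0,z)\to\int(m_{(1)}-m_{(2)})\,g(1-g)I_z\,d\mu\quad\text{in probability}.\]
Hence the test is consistent unless $m_{(1)}=m_{(2)}$ holds $\mu$-almost everywhere on $\{0<g<1\}$.
\end{Theorem}

\section{Concluding remarks}

The conditions on mixing and tails obtained here are optimal, and the centered test needs no further regularity of the model. Two questions remain open. First, (J) and (B) require roughly $nh_n^{2d}\to\infty$ when $m$ is bounded, and we do not know whether $nh_n^d\to\infty$ would suffice under \eqref{strong}. This limits the choice of bandwidth for $\hat T_n^0$, and it is the source of the bound $\beta>d$ in Remark \ref{rem2}. Second, Theorem \ref{boot} needs a covariate law that is constant in time, so it does not cover a variance break in an autoregression. We have not studied finite sample behaviour.

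\appendix
\section{Proofs}

Constants $C,c>0$ may change from line to line. They do not depend on $n$.

\subsection{Auxiliary results}

We use the covariance inequality of Rio (1993) in the Hilbert space version of Merlev\`ede, Peligrad and Utev (1997). If $V,V'$ are square integrable with values in a separable Hilbert space, and their $\sigma$-fields have strong mixing coefficient at most $a$, then
\begin{equation}\label{cov}
|E\langle V,V'\rangle-\langle EV,EV'\rangle|\le C\int_0^aQ_{\|V\|}(u)Q_{\|V'\|}(u)\,du
\end{equation}
with an absolute constant $C$. For bounded variables the right side is at most $Ca\sup\|V\|\sup\|V'\|$. Taking for $V'$ a unit vector in the direction of $E[V|\cH]-EV$ gives
\begin{equation}\label{cov2}
E\|E[V|\cH]-EV\|\le Ca\sup\|V\|,
\end{equation}
where $a$ bounds the mixing coefficient between $\cH$ and $V$.

Put $\bar Q(u)=u^{-1}\int_0^uQ$. Conditions \eqref{weak} and \eqref{strong} pass from $Q$ to $\bar Q$, the first by integration and the second by Hardy's inequality on each interval $(0,\alpha(k))$. Call a family of variables $W$ \emph{dominated} if $Q_W\le C\bar Q$ with a common $C$. Constants are dominated, and so are sums of two dominated variables. If $Q_W\le Q$ and $A$ is a linear operator bounded on $L^1$ and $L^\infty$, then $AW$ is dominated, as one sees by splitting $W$ at height $Q(u)$. In particular, under (Y) both $m(X_t)$ and $U_t$ are dominated. Note also that \eqref{weak} implies $k\alpha(k)\to0$ and $\bar Q(u)\le Cu^{-1/2}$.

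Let $\Phi_1,\dots,\Phi_n$ be random finite signed measures on $\R^d$. Write $\bar\Phi_t=\Phi_t-E\Phi_t$ and $\Phi_tg=\int g\,d\Phi_t$, and let $|\Phi_t|$ be the variation measure. Define
\begin{gather*}
Z_n(s,z)=\frac1{\sqrt n}\sum_{t\le ns}\bar\Phi_tI_z,\qquad
c_{tt'}(A)=\sup_{|g|,|g'|\le I_A}|\Cov(\Phi_tg,\Phi_{t'}g')|,\\
v(A)=\frac1n\sum_{t,t'}c_{tt'}(A),\qquad v=v(\R^d),
\end{gather*}
where $I_A$ is the indicator of $A$. The set function $v(\cdot)$ is monotone and superadditive. Indeed, if $g_i,g_i'$ are supported on disjoint sets $A_i$ and $e_i$ are independent random signs, then $\sum_i\Cov(\Phi_tg_i,\Phi_{t'}g_i')$ is the average over the signs of $\Cov(\Phi_t\sum e_ig_i,\Phi_{t'}\sum e_ig_i')$. A \emph{slab} is a set $\{x:x_i\in I\}$ with an interval $I$.

\begin{Lemma}[Maximal inequality]\label{L1}
Assume \eqref{weak}. Let $(\Phi_t)$ have mixing coefficients at most $\alpha$, and let the masses $|\Phi_t|(\R^d)$ be dominated. Then $\sup|Z_n|\le Z'+Z''$ with non-negative variables satisfying
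\[\|Z'\|_4\le Cv^{1/2}+\ep_n,\qquad EZ''\le\ep_n .\]
Here $C$ and the sequence $\ep_n\to0$ depend only on $d,\alpha,Q$ and the domination constant.
\end{Lemma}

\begin{Lemma}\label{L2}
Let the assumptions of Lemma \ref{L1} hold for every $n$.

(a) Under \eqref{strong}, $\max_t\sum_{t'}c_{tt'}(\R^d)\le C$ and $E\sup|Z_n|\le C$. If the masses also tend to zero in probability, uniformly in $t$, then $E\sup|Z_n|\to0$.

(b) Suppose that $\max_t\sum_{t'}c_{tt'}(\R^d)\le C$. Divide $[0,1]$ into $N$ equal intervals. Divide each axis of $\R^d$ into finitely many single points and intervals, such that $\limsup_nv(S)\le\eta$ for the slabs $S$ given by the intervals. Then the largest oscillation $O_n$ of $Z_n$ over the resulting cells satisfies $\limsup_nEO_n\le C(\eta+1/N)^{1/4}$.
\end{Lemma}

For the kernel estimator, define
\[\cK_ng(x)=\frac{\om_n(x)}{k_n(x)}\int K_n(x,y)g(y)\,\mu(dy),\qquad
\cK_n^*g(y)=\int K_n(x,y)g(x)\frac{\om_n(x)}{k_n(x)}\,\mu(dx),\]
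so that $\om_n\tilde m_n=\cK_nm$. For $j=0,1$ and $x\in J_n$ put
\[\Delta_j(x)=\frac1n\sum_{t=1}^n\big(Y_t^jK_n(x,X_t)-E[Y_t^jK_n(x,X_t)]\big),\qquad L_n=\frac{\Delta_1-\tilde m_n\Delta_0}{k_n}.\]
Let $\mu_n$ be the empirical law of the covariates. The next three lemmata hold under the assumptions of Theorem \ref{main}(i).

\begin{Lemma}\label{L3}
The operators $\cK_n$ and $\cK_n^*$ are uniformly bounded on $L^1(\mu)$ and $L^\infty(\mu)$, also when $K_n$ is replaced by $|K_n|$ in the integrals. For $g\in L^1(\mu)$ we have $\cK_ng\to g$ in $L^1(\mu)$. If $\mu$ has a density, then also $\cK_n^*g\to g$ in $L^1(\mu)$.
\end{Lemma}

\begin{Lemma}\label{L4}
(a) $\int\om_n(\hat m_n-m)^2d\mu_n=o_P(1)$.

(b) $\int\om_n|\hat m_n-\tilde m_n-L_n|\,d(\mu_n+\mu)=o_P(n^{-1/2})$.

(c) $\sup_{s,z}|\nu_n(s,(\hat m_n-m)\om_nI_z)|=o_P(1)$.
\end{Lemma}

\begin{Lemma}\label{L5}
If $\mu$ has a density, then $\sqrt n\int L_n\om_nI_z\,d\mu=T_n(1,z)+o_P(1)$ uniformly in $z$.
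\end{Lemma}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
(ii) Take $\Phi_t=U_t\delta_{X_t}$, where $\delta_x$ is the point mass at $x$. By \eqref{mds}, $c_{tt'}=0$ for $t\ne t'$, and $v(A)=E[U_1^2I_A(X_1)]$. This is a fixed finite measure, so partitions as in Lemma \ref{L2}(b) exist for every $\eta$. Asymptotic tightness follows from Theorem 1.5.6 of van der Vaart and Wellner (1996).

For the finite dimensional distributions we use the Cram\'er--Wold device and the theorem of McLeish (1974). It states that sums of a martingale difference array are asymptotically $N(0,\sigma^2)$ if the largest term tends to zero in $L^2$ and the sum of squares tends to $\sigma^2$ in probability. Both conditions follow from the uniform integrability of $U_t^2$ and the weak law of large numbers for uniformly integrable, strongly mixing arrays.

(i) By Lemma \ref{L2}(a) with $\Phi_t=U_t(1-\om_n(X_t))\delta_{X_t}$, the first term in \eqref{dec} is $T_n+o_P(1)$. The second is $o_P(1)$ by Lemma \ref{L4}(c). The third cancels in $\hat T_n^0$, which proves \eqref{exp0}. If $\mu$ has a density, Lemmata \ref{L4}(b) and \ref{L5} give
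\[\sqrt n\int(\hat m_n-m)\om_nI_z\,d\mu=T_n(1,z)-B_n(z)+o_P(1).\]
Since $\sup|B_n|=o(\sqrt n)$ by Lemma \ref{L3}, we may replace $\ns/n$ by $s$, and \eqref{exp1} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Both examples use the same construction. Given $u_1\le1/2$ and $0<u_{i+1}\le u_i/2$, put
\[l_i=\alpha^{-1}(u_i),\qquad y_i=Q(u_i),\qquad p_i=u_i/(4l_i).\]
At each time $t_0\in\Z$, independently, at most one \emph{episode} starts. It has type $i$ with probability $p_i$, and then it covers the times $t_0,\dots,t_0+l_i-1$. A time is \emph{active} if exactly one episode covers it. We set $|Y_t|=y_i$ at active times of type $i$ episodes, and $Y_t=0$ at inactive times. The observation at an active time will depend only on independent auxiliary variables attached to the times of its episode. At an inactive time it will depend only on those attached to that time.

Then $P(|Y_t|>Q(u))\le\sum_{u_i<u}p_il_i\le u$, so $Q_{Y_t}\le Q$. An episode covering both $0$ and $k$ has $l_i>k$, that is, $u_i<\alpha(k)$. Such an episode exists with probability at most $\alpha(k)/2$. Otherwise the observations from time $k$ on coincide with a function of the variables attached to positive times. Hence the mixing coefficients are at most $\alpha$. Finally, given that an episode starts, each of its times is active with probability at least $3/4$.

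(ii) Choose the $u_i$ with $u_il_iy_i^2\ge c$. Let $e_t$ be random signs and let $\theta_t$ be uniform on $[0,1]$, all independent. At inactive times put $X_t=\theta_t$. At an active time $t=t_0+j$ of a type $i$ episode put
\[Y_t=U_t=y_ie_t,\qquad X_t=\theta_{t_0}+\sum_{r=0}^{j-1}e_{t_0+r}2^{-r-1}.\]
If $d>1$, append independent uniform coordinates, and set the corresponding entries of $z$ to one. Condition \eqref{mds} holds, and $X_t$ has a bounded density. This is the binary search known from online learning (Littlestone, 1988). For $z^*=\theta_{t_0}+\sum_{r<l_i}e_{t_0+r}2^{-r-1}$, an active time of the episode has $X_t\le z^*$ exactly when $e_t=1$.

Call the episode successful if at least $l_i/4$ of its times are active and have $e_t=1$. The expected number of such times is at least $3l_i/8$, so success has probability at least $1/8$. Let $n=2\lceil1/p_i\rceil$. The number of successful type $i$ episodes starting in $[1,n/2]$ has mean at least $1/8$ and bounded second moment. It is therefore positive with probability bounded away from zero. During such an episode $T_n(\cdot,z^*)$ increases by at least
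\[\frac{y_il_i}{4\sqrt n}\ge c\,(u_il_iy_i^2)^{1/2}\ge c,\]
within a time span $l_i/n\to0$. This is incompatible with weak convergence to $G$.

(i) It suffices to take $d=1$, since zero coordinates can be appended. As \eqref{strong} fails, $\sum u\,\alpha^{-1}(u)Q^2(u)=\infty$, where $u$ runs through the negative powers of two. We can therefore choose the $u_i$ in successive finite groups, starting as close to zero as we wish, such that $\sum u_il_iy_i^2\ge j$ over the $j$th group.

Give each episode an independent random sign. At its active times put $Y_t=\pm y_i$ accordingly, and $X_t=\epsilon_jY_t$ if its type is in group $j$. At inactive times put $X_t=0$. The numbers $\epsilon_j>0$ will be so small that different groups have disjoint sets of non-zero covariate values. Then $Y_t=m(X_t)$ for some $m$, and $U_t=0$.

We proceed inductively. Suppose that the first $j$ groups and $\epsilon_1,\dots,\epsilon_{j-1}$ are fixed, and delete all later groups for the moment. The process is then bounded and finitely dependent. Let $2\zeta$ be the smallest non-zero value of $|X_t|$ in the earlier groups, with $\zeta=1$ if $j=1$. Let $\chi_t$ be the indicator that $t$ is not an active time of an earlier group. For even $n$ with $h_n<\zeta$, as $\epsilon_j\to0$,
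\[\hat T_n^0(\tfrac12,\zeta)-\hat T_n^0(\tfrac12,-\zeta)\to\frac1{\sqrt n}\sum_{t=1}^n\big(I\{t\le n/2\}-\tfrac12\big)\chi_t(Y_t-\hat m_0),\]
where $\hat m_0=\sum\chi_tY_t/(\sum\chi_t+nb_n/K(0))=O_P(n^{-1/2})$. By the central limit theorem for finitely dependent sequences, the right side tends to $N(0,\sigma_j^2/4)$ as $n\to\infty$. Because the signs are independent,
\[\sigma_j^2\ge\sum_{i\text{ in group }j}p_iy_i^2(3l_i/4)^2\ge j/8.\]
Choose first $n_j>n_{j-1}$ and then $\epsilon_j$ such that the left side exceeds $j^{1/4}$ in absolute value with probability at least $1-Cj^{-1/4}$. Then start the later groups so close to zero that, with probability at least $1-1/j$, none of their episodes meets $\{1,\dots,n_j\}$. In the resulting model $\sup|\hat T_{n_j}^0|\to\infty$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eclt}]
For $\Phi_t=Y_t\delta_{X_t}$, inequality \eqref{cov} gives $v(S)\le C\int_0^{\mu(S)}\alpha^{-1}Q^2$. Lemma \ref{L2} yields asymptotic tightness. Under \eqref{strong}, the centered partial sums of a stationary sequence with tail quantile function at most $CQ$ are asymptotically normal, with the usual long-run variance (Doukhan, Massart and Rio, 1994). Apply this to linear combinations of the $Y_tI_z(X_t)$. Increments over disjoint time intervals are asymptotically independent by mixing, so the finite dimensional distributions converge.
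\end{proof}

\begin{proof}[Proof of Theorem \ref{boot}]
The proofs of \eqref{exp0} and Lemma \ref{L4} use stationarity only through $X_t\sim\mu$, $E[Y_t|X_t]=m(X_t)$ and $Q_{Y_t}\le Q$. They therefore remain valid. So does the proof of Theorem \ref{main}(ii), now with $v(S)\le C\int_0^{\mu(S)}\bar Q^2$. Hence $\hat T_n^0$ converges to $G_0$.

Given the data, $G_n^*(s,z)=n^{-1/2}\sum_{t\le ns}\eta_t\hat U_tI_z(X_t)$ is Gaussian with covariance $\hat\Sigma_n(s_1\wedge s_2,z_1\wedge z_2)$, where $\hat\Sigma_n(s,z)=n^{-1}\sum_{t\le ns}\hat U_t^2I_z(X_t)$. By Lemma \ref{L4}(a) and $\mu(J_n)\to1$, we have $n^{-1}\sum(\hat U_t-U_t)^2=o_P(1)$. The weak law of large numbers gives $\hat\Sigma_n\to\Sigma$ in probability at each point. The convergence is uniform, because the mean of $n^{-1}\sum U_t^2$ restricted to a slab of small $\mu$-measure, or to a short time interval, is uniformly small.

Thus the covariance and the intrinsic semimetric of $G_n^*$ converge uniformly, in probability, to those of $G$. The $\epsilon$-covering numbers of this semimetric are at most $C(1+\epsilon^{-2}n^{-1}\sum\hat U_t^2)^{d+1}$. Dudley's entropy bound (van der Vaart and Wellner, 1996, Corollary 2.2.8) gives conditional asymptotic equicontinuity. So $G_n^*$ converges conditionally to $G$, and centering completes the proof.
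\end{proof}

\begin{proof}[Proof of Theorem \ref{cons}]
The regression function of the mixture is $m=gm_{(1)}+(1-g)m_{(2)}$. The proof of Lemma \ref{L4}(a) applies to the mixture when the two segments are summed separately; rounding $ns_0$ adds only $O(1/n)$ to the quantities $\rho_\xi$ there. Hence $\hat m_n$ may be replaced by $m$ in $n^{-1/2}\hat T_n$. The law of large numbers in each segment gives $n^{-1/2}\hat T_n(1,z)\to0$ and $n^{-1/2}\hat T_n(s_0,z)\to\int(m_{(1)}-m)gI_z\,d\mu$, which is the stated limit. Finally $n^{-1}\sum\hat U_t^2=O_P(1)$, so Dudley's bound gives $\sup|\hat T_n^*|=O_P(1)$.
\end{proof}

\subsection{Proofs of the lemmata}

\begin{proof}[Proof of Lemma \ref{L1}]
We mark the times at which a short stretch of the sample has an atypical empirical measure. The mass of these times in a long block is a sum of real variables, so strong mixing controls its tail without a logarithmic loss. That mass then determines how deep the block is chained. The last step is a block version of the adaptive truncation of Ossiander (1987).

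We may assume that $n$ is large. All $o(\cdot)$ terms below are uniform in the sense of the lemma.

\emph{Step 0: atoms.} Let $F_i$ be the marginal distribution functions of the normalised measure $\sum_tE|\Phi_t|$. Replace each $\Phi_t$ by its image under the Markov kernel that sends $x$ to the uniform law on $\prod_i[F_i(x_i-),F_i(x_i)]$. The old process at $z$ equals the new one at $(F_i(z_i))_i$ almost surely, and neither the masses nor $v$ increase. So we may assume that each $E|\Phi_t|$ has continuous marginals.

\emph{Step 1: bad times.} Put
\[\kappa=\frac1{1000d},\qquad \ell=\lceil n^{1/4}\rceil,\qquad q=\ell\lceil n^{1/4+\kappa}\rceil,\qquad\delta=n^{-2\kappa}.\]
Divide time into \emph{blocks} of length $q$, padding with zero measures, and divide each block into \emph{segments} of length $\ell$. Let $\Lambda_t=|\Phi_t|+E|\Phi_t|$ and $W_t=\Lambda_t(\R^d)$. The $W_t$ are dominated, so $E(W_t-x)_+\le C/x$. For a signed measure, let $\|\cdot\|$ be the supremum of its absolute value over all boxes, bounded or not. A segment, and each time in it, is called \emph{bad} if
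\[\Big\|\sum\bar\Phi_t\Big\|+\Big\|\sum(|\Phi_t|-E|\Phi_t|)\Big\|>\delta\ell,\]
with sums over the segment.

Cut each axis into $O(1/\delta)$ intervals whose slabs have $\sum E|\Phi_t|$-mass at most $\delta\ell/(100d)$. Every box differs from a grid box only inside $2d$ slabs. Hence, on a bad segment, one of $O(\delta^{-2d})$ fixed centered real sums exceeds $c\delta\ell$ in absolute value. Truncate the summands at $\ell^{1/4}$ and use \eqref{cov} with $\alpha(k)\le C/k$. This shows that each such sum has $L^1$ norm at most $C\ell^{3/4}\sqrt{\log\ell}\le C\ell^{4/5}$. Therefore
\begin{equation}\label{bad}
P(t\text{ bad})\le C\delta^{-2d-1}\ell^{-1/5}\le Cn^{-1/25},\qquad E[W_tI\{t\text{ bad}\}]\le Cn^{-1/50}.
\end{equation}
For a block $b$ put $\Psi_b=\sum_{t\in b}\bar\Phi_t$ and $V_b=\sum_{t\in b}W_tI\{t\text{ bad}\}$. On a good segment $\sum W_t\le C\ell$, so
\begin{equation}\label{blk}
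\|\Psi_b\|\le V_b+\delta q,\qquad\sum_{t\in b}W_t\le V_b+Cq .
\end{equation}
Likewise, every initial partial sum of $\Psi_b$ has norm at most $V_b+\delta q+C\ell$.

\emph{Step 2: the tail of $V_b$.} We claim that, for some sequence $\tau_n\to0$,
\begin{equation}\label{tail}
E(V_b-x)_+\le\tau_nq/x\qquad\text{for all }x\ge n^{1/2-\kappa}.
\end{equation}
First we show that there are positive integers $p=p(y)$ with
\begin{equation}\label{py}
\sup_tE(W_t-y/p)_++\alpha(p)y/p=o(1/y),\qquad y\to\infty.
\end{equation}
Fix $\theta\in(0,1)$, let $p$ be the least positive integer with $\alpha(p)\le\theta p/y^2$, and put $u=\theta p/y^2$. Since $k\alpha(k)\to0$, we have $p\le\lceil y\rceil$ for large $y$, so $u\to0$. By minimality, $\alpha^{-1}(w)\ge p$ for $w\le u/2$. For large $y$, condition \eqref{weak} then gives $Q_{W_t}^2(w)\le\theta/(2wp)$ for these $w$. Hence $Q_{W_t}(u/2)\le y/p$ and
\[E(W_t-y/p)_+\le\int_0^{u/2}Q_{W_t}\le\theta/y.\]
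Also $\alpha(p)y/p\le\theta/y$. As $\theta$ is arbitrary, \eqref{py} follows.

Now let $y=x/1600$, and use
\[W_tI\{t\text{ bad}\}\le\Big(W_t-\frac yp\Big)_++\Big(\big(W_t\wedge\tfrac yp\big)-\frac y\ell\Big)_++I\{t\text{ bad}\}\Big(W_t\wedge\frac y{p\vee\ell}\Big).\]
The first terms contribute $q\,o(1/y)$ in mean. Group the second terms into consecutive chunks of length $p$. Group the third terms into chunks of $\lceil p/\ell\rceil$ segments. Separating odd and even chunks gives four sums $S=\sum_i\zeta_i$. In each of them $0\le\zeta_i\le2y$, the individual terms are at most $y/p$, and the chunks are separated by at least $p$ times. By \eqref{bad},
\[ES\le Cq(n^{-1/50}+\ell/y)\le Cn^{0.481}\le y^{0.98}.\]
We iterate in the manner of Hoffmann-J\o rgensen's inequality. Let $S_i$ be the partial sums and $A_r=E(S-2ry)_+$. Then
\[(S-2(r+2)y)_+\le\sum_i\zeta_iI\{S_{i-1}>2(r+1)y\},\qquad P(S>2(r+1)y)\le\frac{A_r}{2y}.\]
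Applying \eqref{cov} to the individual terms of each chunk gives
\[A_{r+2}\le y^{-0.02}A_r+Cq\,\alpha(p)y/p.\]
After one hundred iterations, $E(S-400y)_+\le y^{-1}+q\,o(1/y)$. Adding the four bounds proves \eqref{tail}. We may enlarge $\tau_n$ so that $\tau_n\ge n^{-\kappa/4}$.

\emph{Step 3: classes of blocks.} Put
\[x_r=2^{-r}\sqrt n,\qquad r_0=\lfloor\tfrac12\log_2(1/\tau_n)\rfloor,\qquad r_1=\lfloor\tfrac\kappa4\log_2n\rfloor,\qquad\Gamma=2+4/\kappa .\]
Then $r_0\to\infty$, $r_0<r_1$ and $\delta q\le x_{r_1}$. Discard the block $b$ if $V_b>x_{r_0}$. Otherwise its \emph{class} $r(b)$ is the largest $r\le r_1$ with $V_b\le x_r$. By \eqref{tail},
\begin{equation}\label{count}
\sum_bE[V_bI\{V_b>x_{r_0}\}]\le C\sqrt{\tau_nn},\qquad E\#\{b:r(b)=r\}\le C4^r\quad(r<r_1).
\end{equation}
So the discarded blocks contribute $o(\sqrt n)$ in $L^1$, and $E\max_bV_b=o(\sqrt n)$. In particular, it suffices to bound sums over complete blocks. By \eqref{blk}, a block of class $r$ has $\|\Psi_b\|\le2x_r$ and $\sum_{t\in b}W_t\le Cq$.

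We often treat odd and even blocks separately. For blocks of one parity,
\begin{equation}\label{pairs}
\sum_{b\ne b'}\alpha\big((|b-b'|-1)q\big)\le Cnq^{-2}\log n\le Cn^{-2\kappa}\log n.
\end{equation}

\emph{Step 4: the grids.} Define the random measure $H_b^r=I\{r(b)=r\}\sum\Lambda_t$. The sum runs over the bad times of $b$ if $r<r_1$, and over all times of $b$ if $r=r_1$. Let $\lambda_r=\sum_bEH_b^r$. By \eqref{count}, $\lambda_r(\R^d)\le C2^r\sqrt n$ for $r<r_1$. The set function
\[\lambda(A)=\frac{v(A)}v+\frac1n\sum_tE|\Phi_t|(A)+\frac1{\sqrt n}\sum_{r_0\le r<r_1}4^{-r}\lambda_r(A),\qquad 0/0=0,\]
is monotone, superadditive and bounded by $C$. By Step 0 and dominated convergence, $a\mapsto\lambda(\{x_i\le a\})$ is continuous and tends to zero as $a\to-\infty$. Its dyadic quantiles give nested partitions of the $i$th axis into $2^j$ intervals, $j\ge0$. By superadditivity, each slab $S$ of level $j$ has $\lambda(S)\le C2^{-j}$. Let $\pi_j$ round each coordinate down to the grid of level $j$, which includes $-\infty$.

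\emph{Step 5: the remainder.} For a block that is not discarded, put $R_b(z)=\Psi_b(I_z-I_{\pi_{\Gamma r(b)}z})$. For a discarded block, put $R_b(z)=\Psi_bI_z$. We claim that
\begin{equation}\label{rem}
E\sup_z\sum_b|R_b(z)|=o(\sqrt n).
\end{equation}
Discarded blocks were handled in Step 3. For a block of class $r$,
\[|R_b(z)|\le\sum_{i=1}^dH_b^r(S_i)+2\delta q\,I\{r<r_1\},\]
where the $S_i$ are slabs of level $\Gamma r$ determined by $z$. By \eqref{count}, the last terms contribute at most $C4^{r_1}\delta q=o(\sqrt n)$ in mean.

Fix $r$ and let $S$ run over the slabs of level $\Gamma r$ in one direction. Then
\begin{equation}\label{H}
H_b^r(S)\le Cx_r,\qquad\sum_SH_b^r(S)\le Cq,\qquad\sum_S\lambda_r(S)^2\le Cx_r^2 .
\end{equation}
For $r<r_1$ the first two bounds are immediate, and the third follows from $\lambda_r(S)\le C4^r2^{-\Gamma r}\sqrt n$. For $r=r_1$ we have $\sum_tE|\Phi_t|(S)\le Cn2^{-\Gamma r_1}\le C4^{-r_1}$. This gives the third bound, since $\lambda_{r_1}\le2\sum_tE|\Phi_t|$. It also gives the first, since for a block of this class $H_b^{r_1}(S)\le V_b+\delta q+2\sum_tE|\Phi_t|(S)$. The second follows from \eqref{blk}.

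Non-negative numbers $w_b\le M$ satisfy $\sum w_b\le M+(\sum_{b\ne b'}w_bw_{b'})^{1/2}$. By \eqref{H}, the vector $(H_b^r(S))_S$ has squared Euclidean norm at most $C\sqrt n\,q$. Thus \eqref{cov} and \eqref{pairs} give, for blocks of one parity,
\begin{align*}
E\max_S\sum_bH_b^r(S)&\le Cx_r+\Big(\sum_S\sum_{b\ne b'}E[H_b^r(S)H_{b'}^r(S)]\Big)^{1/2}\\
&\le Cx_r+C(n^{1-\kappa}\log n)^{1/2}.
\end{align*}
Summing over $r_0\le r\le r_1$ proves \eqref{rem}.

\emph{Step 6: chaining.} For a \emph{shape} $\mathbf j=(j_1,\dots,j_d)$ of positive integers, put $j=\max_ij_i$ and $D_{\mathbf j}(z)=\prod_i(\pi_{j_i-1}z_i,\pi_{j_i}z_i]$. This box is either empty or a product of grid intervals of levels $j_1,\dots,j_d$. For such a product $D$, put
\[\psi_b(D)=\Psi_b(D)\,I\{b\text{ is not discarded and }\Gamma r(b)\ge j\}.\]
Then
\begin{equation}\label{chain}
\Psi_bI_z=R_b(z)+\sum_{\mathbf j:\ j\le\Gamma r_1}\psi_b(D_{\mathbf j}(z)).
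\end{equation}
Since $E\Psi_b=0$, we may center all the $\psi_b(D)$ at a total cost of $o(\sqrt n)$, by \eqref{rem}.

Fix a shape and a parity, and let $D$ run over the boxes of that shape. Then
\[\psi_b(D)^2\le4n2^{-r_0-j/\Gamma},\qquad\sum_D|\psi_b(D)|\le Cq,\qquad\sum_bE\psi_b(D)^2\le nv(D).\]
Moreover $v(D)\le Cv2^{-j}$ and $\sum_Dv(D)\le v$. Let $\cH_b$ be the $\sigma$-field generated by the blocks up to $b$. By \eqref{cov2},
\[\sum_bE\max_D\big|E[\psi_b(D)|\cH_{b-2}]-E\psi_b(D)\big|\le C\frac nq\,\alpha(q)\,q\le Cn^{1/2-\kappa}.\]
There are only $O(\log^dn)$ shapes, so these terms add up to $o(\sqrt n)$.

It remains to bound the martingales with differences $\psi_b(D)-E[\psi_b(D)|\cH_{b-2}]$. Let $M(D)$ be the maximal absolute value of such a martingale. Burkholder's square function inequality and the bound $\|\sum E[w_b|\cH_{b-2}]\|_2\le2\|\sum w_b\|_2$ for $w_b\ge0$ (see Burkholder, 1973) give
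\[EM(D)^4\le CE\Big(\sum_b\psi_b(D)^2\Big)^2.\]
Expand the square and sum over $D$. The vector $(\psi_b(D)^2)_D$ has squared Euclidean norm at most $Cn^{3/2}q$. Using \eqref{cov} and \eqref{pairs} for the terms with $b\ne b'$, we get
\[E\max_DM(D)^4\le\sum_DEM(D)^4\le Cn^2\big(v2^{-r_0-j/\Gamma}+v^22^{-j}+n^{-\kappa}\log n\big).\]
At most $dj^{d-1}$ shapes have a given $j$. Let $\sqrt n\,Z'$ be the sum of $\max_DM(D)$ over all shapes and both parities. Then
\[\|Z'\|_4\le C\big(v^{1/2}+v^{1/4}2^{-r_0/4}+n^{-\kappa/4}\log^{d+1}n\big)\le Cv^{1/2}+o(1).\]
All other terms are $o(\sqrt n)$ in $L^1$, and they form $\sqrt n\,Z''$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
(a) Let $Q_t$ be the tail quantile function of $|\Phi_t|(\R^d)$. By \eqref{cov},
\[\sum_{t'}c_{tt'}(\R^d)\le C\int_0^1\alpha^{-1}\max_{t'}Q_{t'}^2\le C\int_0^1\alpha^{-1}\bar Q^2.\]
Apply Lemma \ref{L1}, and use dominated convergence for the last assertion.

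(b) For $z,z'$ in the same cell, change one coordinate at a time. This writes $I_z-I_{z'}$ as a sum of at most $d$ terms $I_S(I_{w}-I_{w'})$, where $S$ is a slab given by one of the intervals. Apply Lemma \ref{L1} to the restrictions of the $\Phi_t$ to each slab. For one direction this gives
\[E\max_SZ'(S)\le\Big(\sum_S\|Z'(S)\|_4^4\Big)^{1/4}\le C\Big(\sum_Sv(S)^2\Big)^{1/4}+o(1)\le C\eta^{1/4}+o(1),\]
by superadditivity. The finitely many terms $Z''(S)$ are negligible. For the oscillation in $s$, set $\Phi_t=0$ outside one of the $N$ time intervals. Then $v\le C/N+o(1)$, and the same argument gives the bound $CN^{-1/4}$.
\end{proof}

For the remaining proofs, divide $\R^d$ into half-open cubes $A$ of side $\gamma h_n$. Let $A^+$ be the $h_n$-neighbourhood of $A$ in the maximum norm. Each point lies in at most $C$ of the sets $A^+$. By (J), $k_n\ge\gamma\mu(A)$ on $A\cap J_n$, so
\begin{equation}\label{stone}
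\int_A\frac{\om_n}{k_n}\,d\mu\le\frac1\gamma .
\end{equation}
This is the covering argument from the theory of universal consistency; see Stone (1977) and Devroye and Wagner (1980).

\begin{proof}[Proof of Lemma \ref{L3}]
Assumption (J) bounds $\om_n(x)k_n(x)^{-1}\int|K_n(x,y)|\mu(dy)$, and \eqref{stone} bounds $\int|K_n(x,y)|\om_n(x)k_n(x)^{-1}\mu(dx)$. This proves the first assertion. It is therefore enough to prove the others for bounded, uniformly continuous $g$.

For such $g$, we have $|\cK_ng-\om_ng|\le o(1)+C\om_nb_n/k_n$ uniformly. By (J), $\om_nb_n/k_n\le1+1/\gamma$. By \eqref{stone}, the integral of this function over a fixed ball is $O(b_n/h_n^d)=o(1)$. Hence $\cK_ng\to g$ in $L^1(\mu)$.

If $\mu$ has a density $f$, then $f_n=k_n/h_n^d$ tends to $f$ locally in $L^1(dx)$. So the sets $E_n=\{x\in J_n:f(x)\le2f_n(x)\}$ satisfy $\mu(E_n)\to1$, and $\cK_n^*(g(1-I_{E_n}))\to0$ in $L^1(\mu)$. Furthermore,
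\[\cK_n^*(gI_{E_n})(y)=\int K(u)g_n(y+h_nu)\,du,\qquad g_n=gI_{E_n}f/f_n .\]
The $g_n$ are uniformly bounded and tend to $gI\{f>0\}$ locally in $L^1(dx)$. The same then holds for the convolutions, which therefore tend to $g$ in $L^1(\mu)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L4}]
Let $e_\xi(x)=\exp(\mathrm i\pi\xi^\top x/(2h_n))$. For $x\in A$ and all $y$ we have $K_n(x,y)=I_{A^+}(y)\sum_\xi\hat K_\xi e_\xi(x)e_{-\xi}(y)$. Hence
\begin{equation}\label{four}
\Delta_j(x)=\sum_\xi\hat K_\xi e_\xi(x)\rho_{jA\xi},\qquad x\in A,
\end{equation}
where $\rho_{jA\xi}$ is the centered sample mean of $Y_t^je_{-\xi}(X_t)I_{A^+}(X_t)$. The vector of these variables, indexed by $j$ and $A$, has Euclidean norm at most $C(1+|Y_t|)$. So \eqref{cov} and (Y) show that $\rho_\xi=(\sum_{j,A}|\rho_{jA\xi}|^2)^{1/2}$ satisfies $E\rho_\xi^2\le C/n$. With $\Delta_A=\sup_A(|\Delta_0|+|\Delta_1|)$, it follows that
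\begin{equation}\label{Delta}
\Big(\sum_A\Delta_A^2\Big)^{1/2}\le C\sum_\xi|\hat K_\xi|\rho_\xi=O_P(n^{-1/2}).
\end{equation}
By (B), $|\Delta_0|\le k_n/2$ on $J_n$ with probability tending to one. On that event,
\begin{equation}\label{lin}
\hat m_n-\tilde m_n=L_n-\frac{L_n\Delta_0}{k_n+\Delta_0}\quad\text{on }J_n.
\end{equation}

(a) By \eqref{Delta} and \eqref{lin}, $\sup_{J_n}|\hat m_n-\tilde m_n|=O_P(M_n/(\sqrt na_n))=o_P(1)$. By Lemma \ref{L3}, the variables $(\om_n(\tilde m_n-m))(X_t)$ are dominated and tend to zero in probability, hence in $L^2$.

(b) On $A\cap J_n$ the last term in \eqref{lin} is at most $2M_n\Delta_A^2/(a_nk_n)$ in absolute value. By \eqref{cov},
\[E\sum_A\Big(\int_A\frac{\om_n}{k_n}\,d(\mu_n-\mu)\Big)^2\le\frac C{na_n^2}\to0.\]
Together with \eqref{stone}, this gives $\max_A\int_A\om_nk_n^{-1}d(\mu_n+\mu)=O_P(1)$. By \eqref{Delta}, the integral in (b) is $O_P(M_n/(na_n))=o_P(n^{-1/2})$.

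(c) Lemma \ref{L2}(a) shows that $\nu_n(s,(\tilde m_n-m)\om_nI_z)$ is uniformly negligible. By (b), only $L_n$ remains to be treated. Let $g_1=\om_n/k_n$ and $g_0=-\tilde m_n\om_n/k_n$, both bounded by $M_n/a_n$. By \eqref{four} and the Cauchy--Schwarz inequality,
\[\sup_{s,z}|\nu_n(s,L_n\om_nI_z)|\le\sum_\xi|\hat K_\xi|\rho_\xi N_\xi,\qquad N_\xi=\sup_{s,z}\Big(\sum_{j,A}|\nu_n(s,g_je_\xi I_AI_z)|^2\Big)^{1/2}.\]
With independent random signs $\sigma_A$, Khintchine's inequality gives
\[N_\xi\le C\sum_{j=0}^1E_\sigma\sup_{s,z}\Big|\nu_n\Big(s,g_je_\xi\sum_A\sigma_AI_AI_z\Big)\Big|.\]
For each choice of signs, $g_je_\xi\sum_A\sigma_AI_A$ is bounded by $M_n/a_n$. Lemma \ref{L2}(a), applied to real and imaginary parts, yields $EN_\xi\le CM_n/a_n$ uniformly in $\xi$. By H\"older's inequality, (K) and (B),
\[E\Big(\sum_\xi|\hat K_\xi|\rho_\xi N_\xi\Big)^{2/3}\le\sum_\xi|\hat K_\xi|^{2/3}(E\rho_\xi^2)^{1/3}(EN_\xi)^{2/3}\le C\Big(\frac{M_n}{\sqrt n\,a_n}\Big)^{2/3}\to0.\qedhere\]
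\end{proof}

\begin{proof}[Proof of Lemma \ref{L5}]
The difference of the two sides is $Z_n(1,z)$ for the measures
\[\Phi_t(dx)=K_n(x,X_t)(Y_t-\tilde m_n(x))\frac{\om_n(x)}{k_n(x)}\,\mu(dx)-U_t\delta_{X_t}(dx).\]
Their masses are dominated, by Lemma \ref{L3}. For fixed $z$, the same lemma shows that
\[\Phi_tI_z=Y_t\,\cK_n^*I_z(X_t)-\cK_n^*(I_z\cK_nm)(X_t)-U_tI_z(X_t)\to0\]
in probability. By \eqref{cov} and dominated convergence, $Z_n(1,z)\to0$ in $L^2$.

For a slab $S$, the mass $|\Phi_t|(S)$ vanishes unless $X_t$ is within distance $h_n$ of $S$. Since $\mu$ has a density, \eqref{cov} gives $\limsup_nv(S)\le C\int_0^{\mu(S)}\alpha^{-1}\bar Q^2$. Lemma \ref{L2}(b) now upgrades the pointwise convergence to uniform convergence.
\end{proof}

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

B\"ucher, A. (2015). A note on weak convergence of the sequential multivariate empirical process under strong mixing. \emph{J. Theoret. Probab.} 28, 1028--1037.

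Burke, M.~D. and Bewa, G. (2013). Change-point detection for general nonparametric regression models. \emph{Open J. Statist.} 3, 261--267.

Burkholder, D.~L. (1973). Distribution function inequalities for martingales. \emph{Ann. Probab.} 1, 19--42.

Devroye, L. and Wagner, T.~J. (1980). Distribution-free consistency results in nonparametric discrimination and regression function estimation. \emph{Ann. Statist.} 8, 231--239.

Doukhan, P., Massart, P. and Rio, E. (1994). The functional central limit theorem for strongly mixing processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 30, 63--82.

Doukhan, P., Massart, P. and Rio, E. (1995). Invariance principles for absolutely regular empirical processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 31, 393--427.

Escanciano, J.~C. (2007). Weak convergence of non-stationary multivariate marked processes with applications to martingale testing. \emph{J. Multivariate Anal.} 98, 1321--1336.

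Koul, H.~L. and Stute, W. (1999). Nonparametric model checks for time series. \emph{Ann. Statist.} 27, 204--236.

Littlestone, N. (1988). Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. \emph{Machine Learning} 2, 285--318.

McLeish, D.~L. (1974). Dependent central limit theorems and invariance principles. \emph{Ann. Probab.} 2, 620--628.

Merlev\`ede, F. and Peligrad, M. (2000). The functional central limit theorem under the strong mixing condition. \emph{Ann. Probab.} 28, 1336--1352.

Merlev\`ede, F., Peligrad, M. and Utev, S. (1997). Sharp conditions for the CLT of linear processes in a Hilbert space. \emph{J. Theoret. Probab.} 10, 681--693.

Mohr, M. (2020). A weak convergence result for sequential empirical processes under weak dependence. \emph{Stochastics} 92; arXiv:1711.05112.

Mohr, M. and Neumeyer, N. (2019). Consistent nonparametric change point detection combining CUSUM and marked empirical processes. arXiv:1901.08491.

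Ossiander, M. (1987). A central limit theorem under metric entropy with $L_2$ bracketing. \emph{Ann. Probab.} 15, 897--919.

Palm, N. and Nagler, T. (2025). Uniform central limit theorems for non-stationary processes via relative weak convergence. arXiv:2505.02197.

Rio, E. (1993). Covariance inequalities for strongly mixing processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 29, 587--597.

Rio, E. (2000). \emph{Th\'eorie asymptotique des processus al\'eatoires faiblement d\'ependants}. Springer, Berlin.

Scholze, F.~A. and Steland, A. (2024). On the weak convergence of the function-indexed sequential empirical process and its smoothed analogue under nonstationarity. arXiv:2412.01635.

Stone, C.~J. (1977). Consistent nonparametric regression. \emph{Ann. Statist.} 5, 595--620.

Stute, W. (1997). Nonparametric model checks for regression. \emph{Ann. Statist.} 25, 613--641.

Su, L. and Xiao, Z. (2008). Testing structural change in time-series nonparametric regression models. \emph{Stat. Interface} 1, 347--366.

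van der Vaart, A.~W. and Wellner, J.~A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer, New York.

\endgroup
\end{document}
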